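# Real Kirwan polytopes without a symplectic form

Claude

*Autonomous unpublished manuscript*

*Keywords: involution, convexity, moment map, Ressayre pairs, monotone vector fields, symmetric spaces.*

## Introduction

We begin with an elementary case of the results proved below. Fix $x=(x_1>\dots>x_n)$ and let $\mathcal O_x$ be the set of Hermitian matrices with spectrum $x$. For $X\in\mathcal O_x$, let $F_j(X)$ be the sum of the eigenlines of $x_j,\dots,x_n$, with $F_{n+1}(X)=0$. To a subspace $E\subset\mathbb R^n$, with orthogonal projection $P_E$, attach the set
$$I(E,X)=\{j:\ E_{\mathbb C}\cap F_j(X)\neq E_{\mathbb C}\cap F_{j+1}(X)\}.$$
The map $\Psi(X)=\operatorname{Re}X$ obeys the classical Hersch–Zwahlen bound
$$\operatorname{Tr}\big(P_E\Psi(X)\big)\le\sum_{j\in I(E,X)}x_j\quad\text{for all }E,\text{ with equality for }E=\mathbb R^n.\tag{0}$$
Its image is described in [P2, Chapter 8]. For $n=3$ it consists of the real symmetric matrices whose spectrum $y_1\ge y_2\ge y_3$ satisfies
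$$\boxed{\begin{array}{c}x_1+x_2+x_3=y_1+y_2+y_3\\ x_1\ge y_1\ge x_2\ge y_3\ge x_3\end{array}}$$
We will see that, for all $n$, *every* continuous map from $\mathcal O_x$ to real symmetric matrices that obeys (0) has the same image as $\operatorname{Re}$. It need not be linear, differentiable or equivariant.

The map $\operatorname{Re}$ is a real moment map, and three theorems govern the images of such maps. Kirwan [Ki2] proved that a moment image meets the Weyl chamber in a convex polytope. O'Shea and Sjamaar [OS] identified the polytope of the real locus with a linear section of it. Paradan [P2, Theorem 2.6.1], building on Ressayre [R] and on [P1], gave the inequalities of this section for Kähler manifolds with a proper moment map. They are indexed by *regular real Ressayre pairs*.

The definition of these pairs does not involve the Kähler form, whereas the proof in [P2] uses it throughout. Our main result, Theorem 1.5, removes the form. **All three theorems hold on an arbitrary complex manifold with a holomorphic action of the complexified group, for any proper continuous equivariant map whose components decrease strictly along their own flows and are locally constant on their fixed sets.** The manifold may carry no symplectic form. The values of the map at fixed points may come from no cohomology class. The proof does not use the Kähler case, and so gives a new proof of it.

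Several ingredients have precedents.

- Local constancy on fixed sets is the axiom of an *abstract moment map* [GGK1]. For tori, convexity under a Morse–Bott hypothesis is treated in [GGK2, Appendix G].
- The optimal direction and the resulting stratification go back to Kempf [Ke] and Kirwan [Ki1], and to [HSS] for real groups.
- We find this direction through the perturbed equation used by Teleman [Te] and Bruasse–Teleman [BT]. We read that equation as the resolvent of a monotone vector field, in the sense of [LLM], on a symmetric space. The use of Busemann functions and of Brouwer's theorem follows Kapovich, Leeb and Millson [KLM].
- Stability theories based on abstract Kempf–Ness functions appear in [BZ]. Our maps need not derive from such a function.
- The passage from the open stratum to Ressayre pairs follows the plan of [P2, Chapter 3].

The paper is organized as follows.

Section 1 introduces monotone moment maps and states the main theorem.

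Section 2 contains its proof. Brouwer's theorem replaces the gradient flow, and a countability argument replaces the principal cross-section theorem.

Section 3 drops equivariance and monotonicity for maps controlled by a monotone one. This gives the statement above, and a nonlinear form of the second main theorem of [P2].

Section 4 tests the hypotheses. In particular, the purely real statement, with no ambient complex manifold, is false. We do not study minimality of the lists of inequalities.

## 1. Convexity theorems for monotone moment maps

### 1.1 The setting with involution

Let $U$ be a compact connected Lie group with an involution $\sigma$, extended antiholomorphically to $U_{\mathbb C}$. Equip $\mathfrak q=i\mathfrak u$ with a scalar product invariant under $U$ and $\sigma$. Let $G$ and $K$ be the identity components of $U_{\mathbb C}^\sigma$ and $U^\sigma$. Then $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $\mathfrak p=\mathfrak q^\sigma$.

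Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, positive restricted roots $\Sigma^+$, the closed chamber $\mathfrak a_+$, and $\mathfrak N=\bigoplus_{\alpha\in\Sigma^+}\mathfrak g_\alpha$. Fix a maximal torus $T$ with Lie algebra $i\mathfrak t$, where $\mathfrak a\subset\mathfrak t\subset\mathfrak q$. It is $\sigma$-stable. A vector $\zeta\in\mathfrak a$ is *rational* if $\exp(is\zeta)=1$ for some $s>0$.

For $\zeta\in\mathfrak q$ put
$$P(\zeta)=\{g\in U_{\mathbb C}:\ \lim_{s\to+\infty}e^{s\zeta}ge^{-s\zeta}\text{ exists}\}.$$
This is a parabolic subgroup, and $U_{\mathbb C}=U\,P(\zeta)$. Let $\mathbb P=P(-\zeta_0)$ for $\zeta_0$ in the interior of $\mathfrak a_+$. A superscript $\zeta>0$ denotes the sum of the positive eigenspaces of $\zeta$.

Throughout, $M$ is a connected complex manifold with a holomorphic action of $U_{\mathbb C}$ and an antiholomorphic involution $\tau$ such that $\tau(gm)=\sigma(g)\tau(m)$. We fix a connected component $\mathcal Z$ of $M^\tau$, assumed nonempty. It is stable under $G$.

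The zero set $M^\zeta$ of the vector field of $\zeta\in\mathfrak q$ is the fixed set of a compact torus, hence a complex submanifold. For a subspace $\mathfrak b\subset\mathfrak q$ we write $\mathfrak b_m=\{\zeta\in\mathfrak b:\ m\in M^\zeta\}$.

### 1.2 Monotone moment maps

**Definition 1.1.** A continuous $U$-equivariant map $\Phi:M\to\mathfrak q$ is a *monotone moment map* if, for every $\zeta\in\mathfrak q$:

- **(M1)** the function $s\mapsto\langle\Phi(e^{s\zeta}m),\zeta\rangle$ is strictly decreasing whenever $m\notin M^\zeta$;
- **(M2)** the function $\langle\Phi,\zeta\rangle$ is locally constant on $M^\zeta$.

We write $\langle\Phi(C),\zeta\rangle$ for its value on a component $C$ of $M^\zeta$.

**Example 1.2.** Let $M$ be a Kähler $(U,\sigma)$-Hamiltonian manifold as in [P2], and put $\langle\Phi,\zeta\rangle=\langle\Phi_{\mathfrak u},i\zeta\rangle$. The gradient of this function is $m\mapsto-\zeta\cdot m$. Hence $\Phi$ is a monotone moment map. It satisfies $\Phi(M^\tau)\subset\mathfrak p$.

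**Example 1.3.** The following monotone moment maps are not symplectic moment maps.

(a) Let $F$ be a compact Kähler Hamiltonian $U\times H$-manifold. Let $M$ be the bundle with fibre $F$ associated with a holomorphic principal $H_{\mathbb C}$-bundle over any compact complex manifold. After a smooth reduction to $H$, the $U$-moment map of $F$ defines a monotone moment map on $M$. Already for the product of a projective space and a Hopf surface, $M$ has no symplectic form.

(b) Let the circle act by scalars on $M=\mathbb C^n\setminus\{0\}$, $n\ge2$. Then $\Phi(m)=-\log|m|$ is proper and monotone. No symplectic form on $M$ has a proper moment map. Indeed, such a map would be a submersion onto $\mathbb R$, and by [DH] the class of the reduced form would vanish at some level.

(c) Let $U=\mathrm{SU}_2$ act on the projective space of binary cubics. Scale the usual moment map $\Phi_0$ so that $|\Phi_0|\in\{1,3\}$ at the points with infinite stabilizer. Put $\Phi=h(|\Phi_0|)\Phi_0$, where $h$ is $C^1$-close to $1$ and locally constant near $0,1,3$. On the support of $h'(|\Phi_0|)$ we have $|\zeta\cdot m|\ge c|\zeta|$ with $c>0$, so (M1) persists. The sets $M^\zeta$, $\zeta\neq 0$, are finite, so (M2) holds. If $h(1)\ne h(3)$, the values of $\Phi$ at the fixed points come from no class in the one-dimensional space $H^2_U(M;\mathbb R)$.

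### 1.3 Real Ressayre pairs

We recall the definitions of [P2, §2.5]. Let $0\ne\zeta\in\mathfrak a$, and let $C$ be a component of $M^\zeta$ that meets $\mathcal Z$. Put
$$C^-=\{m\in M:\ \lim_{s\to+\infty}e^{s\zeta}m\in C\}.$$
By Lemma 2.1 below, this is a $P(\zeta)$-stable complex submanifold as soon as $M$ has a monotone moment map. We then have a holomorphic map
$$q_\zeta:\mathbb P\times_{\mathbb P\cap P(\zeta)}C^-\to M,\qquad[p,m]\mapsto pm .$$
For $\mathcal Y\subset\mathcal Z$, set $\dim_{\mathfrak p}\mathcal Y=\min_{z\in\mathcal Y}\dim\mathfrak p_z$.

**Definition 1.4.** The pair $(\zeta,C)$ is:

- an *infinitesimal real Ressayre pair* if the action induces an isomorphism $\mathfrak N^{\zeta>0}\to(T_z\mathcal Z)^{\zeta>0}$ at some $z\in C\cap\mathcal Z$;
- a *real Ressayre pair* if $q_\zeta$ induces an isomorphism $\mathbb P\times_{\mathbb P\cap P(\zeta)}\mathcal U\simeq\mathcal V$, where $\mathcal U\subset C^-$ and $\mathcal V\subset M$ are dense, open and $\tau$-stable, and $\mathcal U$ is $\mathbb P\cap P(\zeta)$-stable and meets $C$.

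A pair of either kind is *regular* if $\zeta$ is rational and $\dim_{\mathfrak p}(C\cap\mathcal Z)-\dim_{\mathfrak p}\mathcal Z\in\{0,1\}$.

### 1.4 Description of the real Kirwan polytope

**Theorem 1.5.** *Let $\Phi:M\to\mathfrak q$ be a proper monotone moment map such that $\Phi(\mathcal Z)\subset\mathfrak p$. For $\xi\in\mathfrak a_+$, the following are equivalent.*

1. *$\xi\in\Phi(M)$.*
2. *$\xi\in\Phi(\mathcal Z)$.*
3. *$\langle\xi,\zeta\rangle\ge\langle\Phi(C),\zeta\rangle$ for every infinitesimal real Ressayre pair $(\zeta,C)$.*
4. *The same inequality holds for every regular infinitesimal real Ressayre pair.*
5. *The same inequality holds for every regular real Ressayre pair.*

*The set $\Delta=\Phi(\mathcal Z)\cap\mathfrak a_+$ is closed, convex and locally polyhedral. Moreover $\operatorname{dist}(\xi,\Phi(M))=\operatorname{dist}(\xi,\Delta)$ for all $\xi\in\mathfrak a_+$.*

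Example 1.2 gives back [P2, Theorem 2.6.1]. Kirwan's convexity theorem for a proper monotone $\Phi$, with no involution, is also a special case. To see this, apply the theorem to the group $U\times U$, the manifold $M\times\overline M$, the map $(\Phi,-\Phi)$ and the diagonal.

On compact manifolds one can also allow degenerate maps.

**Corollary 1.6.** *Suppose that $M$ is compact and has one monotone moment map $\Phi_0$ with $\Phi_0(\mathcal Z)\subset\mathfrak p$. Then conditions 1–5 remain equivalent if $\Phi$ satisfies (M1) only with "nonincreasing" in place of "strictly decreasing".*

*Proof.* The theorem applies to $\Phi_\varepsilon=\Phi+\varepsilon\Phi_0$, and the pairs do not depend on $\varepsilon$. A point $\xi\in\Phi(M)\cap\mathfrak a_+$ is at distance $O(\varepsilon)$ from the polytope of $\Phi_\varepsilon$. It therefore satisfies 3, 4 and 5 in the limit.

Conversely, suppose that $\xi$ satisfies 4 or 5, and choose $\xi_0\in\Phi_0(\mathcal Z)\cap\mathfrak a_+$. Then $\xi+\varepsilon\xi_0$ satisfies the same condition for $\Phi_\varepsilon$, so it lies in $\Phi_\varepsilon(\mathcal Z)$. Compactness gives $\xi\in\Phi(\mathcal Z)$. ∎

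## 2. Proof of the main theorem

In this section $\Phi$ satisfies the hypotheses of Theorem 1.5.

### 2.1 Local structure

Near a fixed point, a compact torus acting holomorphically is linear in suitable holomorphic coordinates (Cartan–Bochner). The vector fields of its complexification are then linear as well.

**Lemma 2.1.** *Let $\zeta\in\mathfrak q$, let $C$ be a component of $M^\zeta$, and let $c=\langle\Phi(C),\zeta\rangle$.*

(a) *Each $x\in C$ has a neighbourhood in which every point $m$ with $\inf_{s\ge0}\langle\Phi(e^{s\zeta}m),\zeta\rangle\ge c$ belongs to $C^-$.*

(b) *The set $C^-$ is a connected, $P(\zeta)$-stable, locally closed complex submanifold. For $x\in C$ we have $T_xC^-=(T_xM)^{\zeta\le0}$.*

*Proof.* Take coordinates $(z_0,z_-,z_+)$ centred at $x$ in which the flow fixes $z_0$, contracts $z_-$ and expands $z_+$ linearly. Let $m_j\to x$ with $z_+(m_j)\ne0$, and fix a small $\delta>0$. The trajectory of $m_j$ reaches $|z_+|=\delta$, and the points where it does so accumulate at a point $y=(0,0,z_+)$.

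Since $e^{-s\zeta}y\to x$, (M1) gives $\langle\Phi(y),\zeta\rangle<c$. So the condition in (a) forces $z_+=0$ near $x$, which proves (a).

Every point of $C^-$ satisfies that condition. Hence $C^-=\{z_+=0\}$ near $x$, and the flow carries this description to all of $C^-$. Each point of $C^-$ is joined to $C$ by its trajectory. Finally, for $p\in P(\zeta)$ the limit of $e^{s\zeta}pe^{-s\zeta}$ lies in the centralizer of $\zeta$. That group is connected, so it preserves $C$. ∎

**Lemma 2.2.** *As $m$ ranges over a compact set, the pair formed by $\mathfrak t_m$ and the orthogonal projection of $\Phi(m)$ on $\mathfrak t_m$ takes finitely many values.*

*Proof.* For $m$ near $m_0$ we have $T_m\subset T_{m_0}$, by the slice theorem. In a chart where $T_{m_0}$ acts linearly, only finitely many subspaces $\mathfrak t_m$ occur, and $\mathfrak t_m$ fixes the segment from $m_0$ to $m$. By (M2), $\Phi(m)$ and $\Phi(m_0)$ have the same projection on $\mathfrak t_m$. ∎

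### 2.2 The optimal direction

Define
$$r(m)=\inf_{g\in U_{\mathbb C}}|\Phi(gm)|,\qquad\mu(m,\zeta)=\inf_{p\in P(\zeta)}\langle\Phi(pm),\zeta\rangle .$$
The function $r$ is invariant and upper semicontinuous. From $U_{\mathbb C}=UP(\zeta)$ and Lemma 2.1 we get
$$\mu(m,\zeta)\le r(m)|\zeta|,\qquad\mu(m,\zeta)=\langle\Phi(C),\zeta\rangle\ \text{ if }m\in C^-.\tag{2.1}$$

**Proposition 2.3.** *Let $m\in M$.*

(a) *There is $x\in\overline{U_{\mathbb C}m}$ with $|\Phi(x)|=r(m)$. If $m\in\mathcal Z$, one can take $x\in\mathcal Z$.*

*Suppose now that $r(m)>0$.*

(b) *There is a unique $\beta=\beta(m)\in\mathfrak q$ with $|\beta|=r(m)$ and $\mu(m,\beta)=|\beta|^2$.*

(c) *If $|\Phi(m)|=r(m)$, then $\beta(m)=\Phi(m)$ and $m\in M^{\beta(m)}$.*

(d) *The point $x$ in (a) can be chosen so that $\Phi(x)=\beta$, $x\in M^\beta$ and $m\in C^-$, where $C$ is the component of $M^\beta$ through $x$.*

*Proof.* The space $\mathcal X=U_{\mathbb C}/U$ is a Hadamard manifold with base point $o$, and $T_o\mathcal X=\mathfrak q$. We use the standard facts on its geometry in [BH, II.8 and II.10]. Define a continuous vector field on $\mathcal X$ by
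$$V_m(go)=g_*\Phi(g^{-1}m).$$
By (M1), $\langle V_m,\gamma'\rangle$ is nondecreasing along every geodesic $\gamma$.

For a unit vector $u\in\mathfrak q$, let $b_u$ be the Busemann function of the ray $s\mapsto e^{-su}o$. It is convex, and its gradient at $o$ is $u$. The group $P(u)$ is the stabilizer of the endpoint of this ray, and it acts transitively on $\mathcal X$. Therefore
$$\mu(m,u)=\inf_{\mathcal X}\ \langle V_m,\nabla b_u\rangle.\tag{2.2}$$

*The perturbed equation.* Let $\varepsilon>0$. For $|u|=1$ and $t\ge0$, (M1) gives
$$\langle\Phi(e^{tu}m)-\varepsilon tu,\,u\rangle\le|\Phi(m)|-\varepsilon t .$$
By Brouwer's theorem there is $\eta_\varepsilon\in\mathfrak q$ with
$$\Phi(m_\varepsilon)=\varepsilon\eta_\varepsilon,\qquad m_\varepsilon=e^{\eta_\varepsilon}m .$$
If $m\in\mathcal Z$, we solve this equation in $\mathfrak p$, so that $m_\varepsilon\in\mathcal Z$. The same estimate shows that $\rho_\varepsilon=|\Phi(m_\varepsilon)|$ lies in $[r(m),|\Phi(m)|]$. At the point $y_\varepsilon=e^{-\eta_\varepsilon}o$, the vector $V_m$ has length $\rho_\varepsilon$ and points towards $o$.

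Suppose that $\rho_\varepsilon\to\rho>0$ along a sequence $\varepsilon\to0$. Then $|\eta_\varepsilon|\to\infty$, and we may assume that $u_\varepsilon=\eta_\varepsilon/|\eta_\varepsilon|$ tends to some $u$. Fix $y\in\mathcal X$ and let $\gamma_\varepsilon$ be the unit speed geodesic from $y$ to $y_\varepsilon$. Its initial velocity tends to $-\nabla b_u(y)$. The angle $\theta_\varepsilon$ at $y_\varepsilon$ between the directions of $y$ and $o$ tends to $0$. Monotonicity gives
$$\langle V_m(y),\gamma_\varepsilon'(0)\rangle\le-\rho_\varepsilon\cos\theta_\varepsilon .$$
Passing to the limit and using (2.2), we get $\mu(m,u)\ge\rho$. By (2.1), $\rho=r(m)=\mu(m,u)$.

Thus $\rho_\varepsilon\to r(m)$ in all cases. Since $\Phi$ is proper, the $m_\varepsilon$ have a limit point $x$. This proves (a), and also the existence in (b), with $\beta=r(m)u$.

*Uniqueness.* Write $r=r(m)>0$, and suppose that $|u'|=1$ and $\mu(m,u')=r$. By (2.2), the derivative of $b_{u'}$ along the unit speed segment from $o$ to $y_\varepsilon$ is at most $-r/\rho_\varepsilon$ at $y_\varepsilon$. By convexity the same bound holds at $o$. This means $\langle u',u_\varepsilon\rangle\ge r/\rho_\varepsilon$, so $u_\varepsilon\to u'$. This proves (b), and shows that $\Phi(m_\varepsilon)\to\beta$.

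Since $V_{gm}=g_*V_m$, the point at infinity attached to $\beta(m)$ depends $U_{\mathbb C}$-equivariantly on $m$. In particular $\beta(gm)\in U\beta(m)$, and $\beta(gm)=\beta(m)$ forces $g\in P(\beta(m))$.

*Proof of (c).* We have $\langle\Phi(m),\beta\rangle\ge|\beta|^2$ and $|\Phi(m)|=|\beta|$, so $\Phi(m)=\beta$. The function $\langle\Phi(e^{s\beta}m),\beta\rangle$ never falls below its value at $s=0$. By (M1), $m\in M^\beta$.

*Proof of (d).* The limit point $x$ satisfies $\Phi(x)=\beta$. By semicontinuity $r(x)\ge r$, so (c) gives $x\in M^\beta$. The vectors $\beta(m_\varepsilon)\in U\beta$ satisfy $\langle\Phi(m_\varepsilon),\beta(m_\varepsilon)\rangle\ge r^2$, so they tend to $\beta$. Choose $k_\varepsilon\to1$ in $U$ with $\beta(k_\varepsilon m_\varepsilon)=\beta$.

Along a subsequence, $k_\varepsilon m_\varepsilon\to x$, and $\mu(k_\varepsilon m_\varepsilon,\beta)=\langle\Phi(x),\beta\rangle$. By Lemma 2.1(a), $k_\varepsilon m_\varepsilon\in C^-$ for some $\varepsilon$. As $k_\varepsilon e^{\eta_\varepsilon}\in P(\beta)$, it follows that $m\in C^-$. ∎

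### 2.3 Stratification in the manner of Kirwan and Ness

Call $(\beta,C)$ *critical* if $\beta\ne0$ and $C$ is a component of $M^\beta$ that meets $\Phi^{-1}(\beta)$. Attach to it the holomorphic map
$$q:\ Y=U_{\mathbb C}\times_{P(\beta)}C^-\longrightarrow M .$$

**Theorem 2.4.** *Let $r_0=\min_M|\Phi|$. There is a dense open $U_{\mathbb C}$-stable set $M^\circ$ on which $r=r_0$, and there is $x\in\mathcal Z$ with $|\Phi(x)|=r_0$.*

*If $r_0>0$, one can choose $x$ with the following property. Let $\beta=\Phi(x)$, and let $C$ be the component of $M^\beta$ through $x$. Then $q$ maps a dense open $U_{\mathbb C}$-stable set $Y^\circ\ni[1,x]$ biholomorphically onto $M^\circ$.*

*Proof.* Every critical pair is $U$-conjugate to one with $\beta\in\mathfrak t$. For such a pair and $x\in C\cap\Phi^{-1}(\beta)$, the vector $\beta$ is the projection of $\Phi(x)$ on $\mathfrak t_x$. By properness and Lemma 2.2, there are finitely many conjugacy classes of critical pairs with $|\beta|$ below a given bound. By Proposition 2.3(d), $r$ takes its values in a closed discrete set. Being upper semicontinuous, it has open sublevel sets $\{r\le c\}$.

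Fix a critical pair. Each point of $Y$ has the form $[k,m]$ with $k\in U$, and $\mu(km,k\beta)=|\beta|^2$. Hence $r\circ q\ge|\beta|$, and $Y^\circ=\{r\circ q=|\beta|\}$ is open. It contains $[1,x]$ for every $x\in C\cap\Phi^{-1}(\beta)$. On $Y^\circ$ we have $\beta(km)=k\beta$, so $q$ is injective there.

Call $q(Y^\circ)$ a stratum, and count $\{r=0\}$ as a stratum if it is nonempty. By Proposition 2.3, the strata form a countable partition of $M$. Injectivity gives $\dim Y\le\dim M$, and there are two cases.

- If $\dim Y=\dim M$, the injective holomorphic map $q|_{Y^\circ}$ is a biholomorphism onto an open set.
- If $\dim Y<\dim M$, we stratify $Y^\circ$ by the rank of $q$. The stratum is then covered by countably many complex submanifolds of positive codimension.

The union $B$ of the strata of the second kind is closed, since all other strata are open. It has real codimension at least two, so $M\setminus B$ is dense and connected. There is therefore exactly one open stratum $M^\circ$, and it is dense. The function $r$ is constant on it. By semicontinuity and Proposition 2.3(a), this constant is $r_0$.

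A nonzero holomorphic function on a connected open set cannot vanish on a nonempty open subset of $\mathcal Z$. Hence $B\cap\mathcal Z$ has measure zero in $\mathcal Z$. Choose $m\in M^\circ\cap\mathcal Z$, and take the point $x\in\mathcal Z$ given by Proposition 2.3.

If $r_0>0$, then by part (d) the critical pair through $x$ defines the stratum $M^\circ$. The manifold $Y$ is connected, so $q$ is a local biholomorphism outside a proper analytic subset. Therefore $Y^\circ\supset q^{-1}(M^\circ)$ is dense in $Y$. ∎

### 2.4 The O'Shea–Sjamaar theorem

We use the following standard facts on flag manifolds; see [DKV] and [P2, §§2.1, 2.4]. For $\eta\in\mathfrak p$, the orbit $U\eta\simeq U_{\mathbb C}/P(\eta)$ is a Kähler $(U,\sigma)$-Hamiltonian manifold. Its moment map is the inclusion, and its real locus is $K\eta$. If $\zeta$ commutes with $\eta$, the component of $(U\eta)^\zeta$ through $\eta$ has attracting set $P(\zeta)\cdot\eta$.

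For $\xi,\xi'\in\mathfrak a_+$ and $k\in K$ we have $|k\xi'-\xi|\ge|\xi'-\xi|$. If $\xi$ is interior to $\mathfrak a_+$, equality forces $k\xi'=\xi'$.

For $\xi\in\mathfrak p$, consider the shifted manifold
$$N_\xi=M\times U(-\xi)\simeq U_{\mathbb C}\times_{P(-\xi)}M,\qquad\Phi_\xi(m,\eta)=\Phi(m)+\eta .$$
Together with $\mathcal Z\times K(-\xi)$, it satisfies the hypotheses of Theorem 1.5. Theorem 2.4 says that the minimum of $|\Phi_\xi|$ is attained on $\mathcal Z\times K(-\xi)$. Thus
$$\operatorname{dist}(\xi,\Phi(M))=\operatorname{dist}(\xi,\Phi(\mathcal Z))\qquad(\xi\in\mathfrak p).\tag{2.3}$$
For $\xi\in\mathfrak a_+$, the right side equals $\operatorname{dist}(\xi,\Delta)$. The images are closed, so this proves the equivalence of 1 and 2, as well as the distance formula.

### 2.5 Construction of real Ressayre pairs

**Proposition 2.5.** *Let $\xi\notin\Delta$ be interior to $\mathfrak a_+$. There is $z\in\mathcal Z$ such that $\Phi(z)$ is a point of $\Delta$ nearest to $\xi$, and such that $\zeta=\Phi(z)-\xi$ fixes $z$. It can be chosen so that, for the component $C$ of $M^\zeta$ through $z$, the pair $(\zeta,C)$ is both a real Ressayre pair and an infinitesimal one.*

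*Proof.* Apply Theorem 2.4 to $N_\xi$. After conjugating by $K$, the point it provides has the form $(z,-\xi)$. Then $\Phi(z)$ is a point of $\Phi(\mathcal Z)$ nearest to $\xi$. It lies in $\Delta$ because $\xi$ is interior to the chamber. The critical vector is $\zeta=\Phi(z)-\xi\in\mathfrak a$.

Here $P(-\xi)=\mathbb P$, and the attracting set of the critical component is $C^-\times P(\zeta)\cdot(-\xi)$. The map $q$ of Theorem 2.4 is therefore the map
$$U_{\mathbb C}\times_{\mathbb P}\big(\mathbb P\times_{\mathbb P\cap P(\zeta)}C^-\big)\longrightarrow U_{\mathbb C}\times_{\mathbb P}M$$
induced by $q_\zeta$.

Restrict it to the fibres over the base point of $U_{\mathbb C}/\mathbb P$. We obtain a dense open $\mathbb P\cap P(\zeta)$-stable set $\mathcal U\subset C^-$ containing $z$, such that $q_\zeta$ maps $\mathbb P\times_{\mathbb P\cap P(\zeta)}\mathcal U$ isomorphically onto a dense open subset of $M$. The groups $\mathbb P$ and $P(\zeta)$ are $\sigma$-stable, and $C^-$ is $\tau$-stable. Replacing $\mathcal U$ by $\mathcal U\cap\tau\mathcal U$ gives a real Ressayre pair.

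The differential of $q_\zeta$ at $[1,z]$ is bijective. Hence so is $\mathfrak N^{\zeta>0}\otimes\mathbb C\to(T_zM)^{\zeta>0}$. This map is the complexification of the one in Definition 1.4. ∎

### 2.6 Step 1: the inequalities hold, and $\Delta$ is convex

Let $(\zeta,C)$ be a pair of either kind. Then $\mathbb P\,C^-$ has nonempty interior, since $q_\zeta$ is a submersion at some point.

Let $\xi\in\Delta$, so that $r_0=0$ on $N_\xi$. By Theorem 2.4, the set of $m$ with $r(m,-\xi)=0$ is dense in $M$. It is stable under $P(-\xi)\supset\mathbb P$, so it contains a point $m\in C^-$. Applying (2.1) on $N_\xi$, we get
$$\langle\Phi(C),\zeta\rangle-\langle\xi,\zeta\rangle=\mu\big((m,-\xi),\zeta\big)\le0 .$$
Thus 2 implies 3, 4 and 5.

Conversely, let $\xi_0\in\mathfrak a_+$ be at distance $\delta>0$ from $\Delta$. Take $\xi$ interior to $\mathfrak a_+$ with $|\xi-\xi_0|<\delta/2$. The pair of Proposition 2.5 has $|\zeta|>\delta/2$, and so
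$$\langle\xi_0,\zeta\rangle-\langle\Phi(C),\zeta\rangle=\langle\xi_0-\xi,\zeta\rangle-|\zeta|^2<0 .$$
Hence 3 implies 2. In particular $\Delta$ is convex.

### 2.7 Step 2: the generic stabilizer

Let $\mathfrak s$ be the open face of $\mathfrak a_+$ containing the relative interior of $\Delta$, so that $\Delta\subset\overline{\mathfrak s}$. Let $\Pi$ be the affine hull of $\Delta$, with direction $\vec\Pi$. Let $\mathfrak l$ be the centralizer of $\mathfrak s$ in $\mathfrak p$, and let $\mathfrak h$ be the orthogonal complement of $\vec\Pi$ in $\mathfrak l$.

For $z\in\mathcal Z_{\mathfrak s}=\mathcal Z\cap\Phi^{-1}(\mathfrak s)$, put
$$d(z)=\dim(\mathfrak a_z\cap\vec\Pi),\qquad L_z=\{\xi\in\Pi:\ \xi-\Phi(z)\perp\mathfrak a_z\}.$$
By Lemma 2.2, only finitely many affine subspaces $L_z$ occur while $\Phi(z)$ stays bounded. So there are countably many in all. Each $\mathfrak a_z=\mathfrak a\cap\mathfrak t_z$ is a rational subspace.

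**Lemma 2.6.**

(a) *For $z\in\mathcal Z_{\mathfrak s}$ we have $\mathfrak p_z=\mathfrak h\oplus(\mathfrak a_z\cap\vec\Pi)$, and $L_z$ has codimension $d(z)$ in $\Pi$.*

(b) *We have $\dim_{\mathfrak p}\mathcal Z=\dim\mathfrak h$, and $\mathfrak a\cap\mathfrak h$ is rational.*

*Proof.* (a) If $\zeta\in\mathfrak p_z$, then $\exp(i\mathbb R\zeta)$ fixes $z$, hence also $\Phi(z)$. So $\mathfrak p_z\subset\mathfrak l$.

Now let $0\neq\zeta\in\mathfrak h$ and put $\xi=\Phi(z)-\varepsilon\zeta$. For small $\varepsilon>0$, there is $k\in K$ centralizing $\mathfrak s$ such that $k\xi=\Phi(z)-\varepsilon k\zeta\in\mathfrak a_+$. Since $k\zeta\perp\vec\Pi$, formula (2.3) gives
$$\operatorname{dist}(\xi,\Phi(M))=\operatorname{dist}(k\xi,\Delta)=\varepsilon|\zeta| .$$
Thus $(z,-\xi)$ minimizes $|\Phi_\xi|$. By Proposition 2.3(c) it is fixed by $\varepsilon\zeta$. So $\mathfrak h\subset\mathfrak p_z\subset\mathfrak h\oplus\vec\Pi$, which gives (a).

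(b) Choose $\xi_1$ in the relative interior of $\Delta$, outside all the subspaces $L_z\ne\Pi$. Every $z\in\mathcal Z$ over $\xi_1$ has $d(z)=0$, so $\mathfrak p_z=\mathfrak h$ and $\mathfrak a_z=\mathfrak a\cap\mathfrak h$.

On the nonempty open set $K\mathcal Z_{\mathfrak s}$ we have $\dim\mathfrak p_z\ge\dim\mathfrak h$. The action is real analytic and $\mathcal Z$ is connected, so the minimum of $\dim\mathfrak p_z$ is attained on a dense set. This minimum is therefore $\dim\mathfrak h$. ∎

### 2.8 Step 3: regular pairs suffice

Let $\Sigma^+_{\mathfrak s}$ be the set of positive roots that vanish on $\mathfrak s$, viewed as vectors of $\mathfrak a$. As in [P2], put $\zeta_{\mathfrak s}=-\sum_{\alpha\in\Sigma_{\mathfrak s}^+}\alpha$. This vector is orthogonal to $\mathfrak s$, and $\langle\alpha,\zeta_{\mathfrak s}\rangle<0$ for all $\alpha\in\Sigma^+_{\mathfrak s}$. Also $\langle\xi,\zeta_{\mathfrak s}\rangle<0$ for $\xi\in\mathfrak a_+\setminus\overline{\mathfrak s}$.

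Call $0\ne\zeta\in\mathfrak a$ a *good normal* at $\xi'\in\Delta\cap\mathfrak s$ if
$$\langle\xi-\xi',\zeta\rangle\ge0\quad\text{for all }\xi\in\Delta,\qquad\langle\alpha,\zeta\rangle<0\quad\text{for all }\alpha\in\Sigma^+_{\mathfrak s}.$$
For small $\varepsilon>0$, the point $\xi'-\varepsilon\zeta$ is then interior to $\mathfrak a_+$, and its unique nearest point in $\Delta$ is $\xi'$. Proposition 2.5 provides a point $z\in\mathcal Z$ over $\xi'$ and a pair $(\zeta,C)$ of both kinds, with $z\in C$. Its inequality is $\langle\xi-\xi',\zeta\rangle\ge0$. By Lemma 2.6, this pair is regular if $\zeta$ is rational and $d(z)\le1$.

Let $\xi_0\in\mathfrak a_+\setminus\Delta$. We construct such a regular pair whose inequality fails at $\xi_0$. Take $\xi_1$ as in the proof of Lemma 2.6(b).

*Case 1: $\xi_0\notin\Pi$.* If $\xi_0\notin\overline{\mathfrak s}$, let $\zeta=\zeta_{\mathfrak s}$. Otherwise, let $\zeta$ be $\zeta_{\mathfrak s}$ minus the component of $\xi_0-\xi_1$ orthogonal to $\vec\Pi$. In both cases $\zeta\in\mathfrak a\cap\mathfrak h$ is a good normal at $\xi_1$, and $\langle\xi_0-\xi_1,\zeta\rangle<0$.

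These conditions are open in the rational subspace $\mathfrak a\cap\mathfrak h$, so we may take $\zeta$ rational. Since $d=0$ over $\xi_1$, the resulting pair is regular.

*Case 2: $\xi_0\in\Pi$.* Choose $\xi_1$ so that it also avoids the affine hull of $\xi_0$ and $L_z$, for each $L_z$ of codimension at least two. The segment $[\xi_1,\xi_0)$ then misses all these $L_z$, and it is contained in $\mathfrak s$. Let $\xi'$ be its last point in $\Delta$. Then $d\le1$ over $\xi'$.

Let $\eta\in\vec\Pi$ be a nonzero inner normal to $\Delta$ at $\xi'$. We have $\langle\xi_0-\xi',\eta\rangle<0$, and $\eta+\zeta_{\mathfrak s}$ is a good normal at $\xi'$. The associated point $z$ has
$$\mathfrak a_z=(\mathfrak a\cap\mathfrak h)\oplus\mathbb R\eta .$$
This subspace is rational. Take a rational vector $\zeta$ in it close to $\eta+\zeta_{\mathfrak s}$. It is again a good normal at $\xi'$, and $\langle\xi_0-\xi',\zeta\rangle<0$. The resulting pair is regular.

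Hence each of 4 and 5 implies 2.

Finally, let $\xi'\in\mathfrak s$ be any relative boundary point of $\Delta$. The good normal $\eta+\zeta_{\mathfrak s}$ gives a point $z$ over $\xi'$ with $d(z)\ge1$. So the relative boundary of $\Delta$ is covered by the subspaces $L_z\neq\Pi$ and the walls of $\mathfrak a_+$ not containing $\mathfrak s$. Finitely many of these cover any bounded part of it. Therefore $\Delta$ is locally polyhedral, and Theorem 1.5 is proved. ∎

## 3. Maps that are not equivariant

### 3.1 A comparison theorem

In this subsection $\mathcal Z$ may be any locally compact metrizable $G$-space. Let $\Phi:\mathcal Z\to\mathfrak p$ be continuous, proper and $K$-equivariant. Assume that all the functions $s\mapsto\langle\Phi(e^{s\zeta}z),\zeta\rangle$, $\zeta\in\mathfrak p$, are nonincreasing. Denote the infimum of such a function by $\nu(z,\zeta)\in[-\infty,\infty)$.

**Theorem 3.1.** *Let $\Psi:\mathcal Z\to\mathfrak p$ be a continuous map such that:*

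- ***(W1)** $\langle\Psi(z),\zeta\rangle\ge\nu(z,\zeta)$ for all $z\in\mathcal Z$ and $\zeta\in\mathfrak p$;*
- ***(W2)** the map $(t,z)\mapsto(1-t)\Phi(z)+t\Psi(z)$ is proper on $[0,1]\times\mathcal Z$.*

*Then $\Psi(\mathcal Z)=\Phi(\mathcal Z)$.*

Condition (W2) is automatic for compact $\mathcal Z$. Condition (W1), applied to $\pm\zeta$, forces $\langle\Psi,\zeta\rangle=\langle\Phi,\zeta\rangle$ on $\mathcal Z^\zeta$. So, in the setting of Theorem 1.5, the set $\Psi(\mathcal Z)$ is $K$-stable, and $\Psi(\mathcal Z)\cap\mathfrak a_+$ is cut out by the inequalities $\langle\xi,\zeta\rangle\ge\langle\Psi(C\cap\mathcal Z),\zeta\rangle$ of the regular real Ressayre pairs.

*Proof.* The map $\Phi$ itself satisfies (W1) and (W2). It is therefore enough to prove that $\Psi'(\mathcal Z)\subset\Psi(\mathcal Z)$ for any two such maps. Suppose that $\xi=\Psi'(z)$ is not a value of $\Psi$.

By (W2), the set of $y$ with $\xi\in[\Phi(y),\Psi(y)]$ is compact. Take a compactly supported continuous function $\chi:\mathcal Z\to[0,1]$ equal to $1$ on this set. Replace $\Psi$ by $(1-\chi)\Phi+\chi\Psi$. The new map satisfies (W1) and still omits $\xi$. Moreover $|\Psi-\Phi|\le c$ and $|\Psi-\xi|\ge\delta$ for some constants $c$ and $\delta>0$.

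On $\mathcal Z\times K(-\xi)$, define $\Phi_\xi$ as in §2.4, and let $\nu_\xi$ be the associated infimum. Write $\hat y=(y,-\xi)$. Then
$$\nu_\xi(\hat y,\zeta)\le\nu(y,\zeta)-\langle\xi,\zeta\rangle\le\langle\Psi(y)-\xi,\zeta\rangle.\tag{3.1}$$
The same estimate for $\Psi'$ shows that $\nu_\xi(\hat z,\zeta)\le0$ for all $\zeta$.

The Iwasawa decomposition gives a continuous map $k:\mathfrak p\to K$ with $k(\eta)e^\eta\in P(-\xi)$. Put
$$z_\eta=k(\eta)e^\eta z,\qquad F(\eta)=k(\eta)^{-1}\big(\Psi(z_\eta)-\xi\big).$$
Then $|F|\ge\delta$ and $|F(\eta)-\Phi_\xi(e^\eta\hat z)|\le c$.

Apply Brouwer's theorem to $RF/|F|$ on the ball of radius $R$. It gives a unit vector $u$ with $F(Ru)=\rho u$, where
$$\delta\le\rho\le\langle\Phi_\xi(e^{Ru}\hat z),u\rangle+c\le|\Phi_\xi(\hat z)|+c .$$
So $y=z_{Ru}$ stays in a compact set as $R\to\infty$. Put $v=k(Ru)u$. Along a sequence $R\to\infty$, we may assume that $(u,v,y,\rho)\to(u_0,v_0,y_0,\rho_0)$. Then $\Psi(y_0)-\xi=\rho_0v_0$.

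For $s,s'\ge0$ and $R\ge s+s'$, monotonicity gives
$$\langle\Phi_\xi(e^{-sv}\hat y),v\rangle=\langle\Phi_\xi(e^{(R-s)u}\hat z),u\rangle\le\langle\Phi_\xi(e^{s'u}\hat z),u\rangle .$$
Let $R\to\infty$, and then $s'\to\infty$. We find $\langle\Phi_\xi(e^{-sv_0}\hat y_0),v_0\rangle\le\nu_\xi(\hat z,u_0)\le0$ for all $s\ge0$. That is, $\nu_\xi(\hat y_0,-v_0)\ge0$. But (3.1) bounds this number by $-\rho_0<0$, a contradiction. ∎

**Example 3.2.** Take $\mathcal Z=\mathcal O_x$ and $\Phi=\operatorname{Re}$, with $G=\mathrm{GL}_n(\mathbb R)_0$ acting on the flags $F_\bullet(X)$. A real symmetric matrix can be written $\zeta=-c\,\mathrm{Id}-\sum_kc_kP_{E_k}$, with nested subspaces $E_k$ and $c_k>0$. The limit of the flow of $\zeta$ commutes with the $P_{E_k}$ and has the same sets $I(E_k,X)$. Hence
$$\nu(X,\zeta)=-c\sum_jx_j-\sum_kc_k\sum_{j\in I(E_k,X)}x_j .$$
So (W1) is exactly (0). This proves the assertion made in the introduction.

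### 3.2 Cones associated with symmetric spaces

Let $G\subset\widetilde G$ be connected linear reductive groups as in [P2, §7.1], and let $\pi:\tilde{\mathfrak p}\to\mathfrak p$ be the orthogonal projection. Theorem 7.1.6 of [P2] uses Schubert calculus to describe the cone
$$\operatorname{Horn}_{\mathfrak p}(K,\widetilde K)=\{(\tilde\xi,\xi)\in\tilde{\mathfrak a}_+\times\mathfrak a_+:\ K\xi\subset\pi(\widetilde K\tilde\xi)\}.$$
The same cone governs all the nonexpanding retractions of the symmetric spaces, equivariant or not.

**Corollary 3.3.** *Let $R:\widetilde G/\widetilde K\to G/K$ be any $1$-Lipschitz retraction. Then $e^\xi o\in R(\widetilde Ke^{\tilde\xi}o)$ if and only if $(\tilde\xi,\xi)\in\operatorname{Horn}_{\mathfrak p}(K,\widetilde K)$.*

*Proof.* Take the flag manifold $\mathcal Z=\widetilde K\tilde\xi$ and $\Phi=\pi$. The group $G$ acts on $V\in\mathcal Z$ through the endpoint of the ray $t\mapsto e^{-tV}o$. Define $\Psi$ by $e^{\Psi(V)}o=R(e^Vo)$. We check (W1) for a unit vector $\zeta\in\mathfrak p$.

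Let $b$ be the Busemann function of the ray $t\mapsto e^{t\zeta}o$. Since $R$ fixes this ray and is $1$-Lipschitz, $b\circ R\le b$. By convexity of $b$,
$$-\langle\Psi(V),\zeta\rangle\le b(R(e^Vo))\le b(e^Vo).$$

Let $V_s=e^{s\zeta}\cdot V$ for $s\ge0$. Applying the geodesic symmetry at $o$, we see that the rays $t\mapsto e^{tV_s}o$ and $t\mapsto e^{-s\zeta}e^{tV}o$ are asymptotic. They therefore stay within distance $s$ of each other. Since $b(e^{-s\zeta}y)=b(y)+s$, it follows that $b(e^Vo)\le b(e^{V_s}o)$.

A limit point $V_\infty$ of $V_s$ commutes with $\zeta$. Hence $b(e^{V_\infty}o)=-\langle V_\infty,\zeta\rangle=-\nu(V,\zeta)$. This proves (W1), and Theorem 3.1 applies. ∎

For the Iwasawa projection onto a maximal flat, this recovers Kostant's nonlinear convexity theorem [Ko]. Comparisons of the same nature between linear and curved polygons are proved in [AMW], [KLM] and [EL].

## 4. The role of the hypotheses

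In the first three examples, $U$ is a torus and $\sigma(u)=u^{-1}$.

**Condition (M2).** For the trivial action of a two-dimensional torus, (M1) is empty and $\Phi$ is an arbitrary continuous map. Its image need not be convex.

**Strictness in (M1).** Let $\mathbb C^*$ act on the elliptic curve $\mathbb C^*/2^{\mathbb Z}$, and take $\Phi=0$. There is no fixed point, hence no pair, but $\Delta=\{0\}\neq\mathfrak a_+$. So the map $\Phi_0$ in Corollary 1.6 is needed.

**Properness.** On $M=\mathbb C^*$, the map $-\arctan\log|m|$ is monotone and bounded. Again there is no pair.

**The complex manifold.** Conditions (M1) and (M2) make sense for a map $\mathcal Z\to\mathfrak p$ on any $G$-manifold. One might hope that they alone imply convexity. They do not.

**Proposition 4.1.** *There is a compact connected real analytic surface $\mathcal Z$, with an analytic action of $G=\mathbb R^2$, and a continuous map $\Phi:\mathcal Z\to\mathbb R^2$ that satisfies (M1) and (M2) and has nonconvex image.*

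*Proof.* Consider the Delzant polygons
$$Q_1=[0,2]^2,\qquad Q_2=\operatorname{conv}\{(0,0),(0,2),(1,2),(3,0)\}.$$
Let $\mathcal Z_1,\mathcal Z_2$ be their real toric surfaces. Use the moment maps
$$\Phi_j(t)=\frac{\sum_{w\in Q_j\cap\mathbb Z^2}t^{2w}\,w}{\sum_{w\in Q_j\cap\mathbb Z^2}t^{2w}},$$
and let $(s_1,s_2)\in G$ multiply $t_k$ by $e^{-s_k}$. Each $\Phi_j$ satisfies (M1) and (M2), and has image $Q_j$.

The two polygons coincide near the edge $\{0\}\times[0,2]$. Both surfaces therefore contain the same invariant open set $\mathbb R\times\mathbb{RP}^1$, and $\Phi_1=\Phi_2$ on the circle $\{t_1=0\}$. This circle disconnects neither surface.

Cut both surfaces along the circle, and glue the side $t_1\ge0$ of each to the side $t_1\le0$ of the other. The result is a compact connected analytic $G$-surface, on which $\Phi_1$ and $\Phi_2$ define a continuous map $\Phi$. Each trajectory lies in one of the two pieces, so (M1) holds. The function $\langle\Phi,\zeta\rangle$ takes finitely many values on $\mathcal Z^\zeta$, so (M2) holds.

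The image $Q_1\cup Q_2$ contains $(2,2)$ and $(3,0)$, but not their midpoint. ∎
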